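\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\cv}{\mathcal C}
\DeclareMathOperator{\ind}{ind}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Critical values and low genus components of the curves $P(x)-Q(y)=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we study the equation $P(f)=Q(g)$, where $P,Q$ are rational functions and $f,g$ are meromorphic on $\C$, without assuming that the critical values of $P$ and $Q$ are different or that the curve $P(x)-Q(y)=0$ is irreducible. We show that if a non-constant solution exists then, after a common left factor is cancelled, the function of smaller degree has at most five critical values. For $P(f)=P(g)$ the corresponding number is four. Both bounds are sharp. For an indecomposable $P$ with at least six critical values we give a solvability criterion valid for every $Q$.
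\end{abstract}

\section{Introduction}

F. Pakovich showed in \cite{P1} that for rational functions $P,Q$ of degrees $n,m$ with no common critical values the equation
\begin{equation}\label{eq} P(f)=Q(g)\end{equation}
has a solution if and only if $(n-1)(m-1)<2$. Here and below a \emph{solution} is a pair of non-constant functions meromorphic on $\C$. He also showed that if $n\ge4$ and all critical values of $P$ are simple then $P(f)=P(g)$ implies $f\equiv g$. By the Picard theorem, both statements concern components of genus $\le1$ of the curves
$$h_{P,Q}:\ P(x)-Q(y)=0,\qquad h_P:\ \frac{P(x)-P(y)}{x-y}=0.$$
The hypotheses of \cite{P1} make these curves irreducible, so that their genera can be read off from the ramification.

Later work has gone in several directions. Irreducible curves $h_{P,Q}$ were studied in \cite{KLW,W,P2}. For polynomials, conditions on critical values excluding solutions were given in \cite{AD}, and the reducibility problem was recently treated in \cite{BKN}. The case where $P$ has only simple critical values is considered in \cite{P3}. For arbitrary rational $Q$ it was proved in \cite{P5}, improving \cite{P4}, that if $h_P$ has no components of genus $\le1$ and $m\ge(n-1)\,n!$, then every solution of \eqref{eq} has the form
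\begin{equation}\label{triv} f=R(g),\qquad Q=P\circ R,\qquad R\in\C(z).\end{equation}
Results on monodromy groups, such as \cite{GS} for alternating and symmetric groups with at least five branch points and \cite{NZ} for indecomposable coverings of large degree, give further information under the corresponding hypotheses. In general the problem is open (see \cite{P6}).

In this paper we obtain sharp bounds which hold in all degrees and for any position of the critical values. By the L\"uroth theorem, for every solution of \eqref{eq} we can write $P=U\circ\tilde P$, $Q=U\circ\tilde Q$, where $\tilde P(f)=\tilde Q(g)$ generates the field $\C(f)\cap\C(g)$. It is therefore enough to study \emph{reduced} solutions, those for which
$$\C(f)\cap\C(g)=\C(P(f)).$$
Let $\cv(P)$ be the set of critical values of $P$ on the Riemann sphere. Let $e(P,Q)$ be the number of critical points of $P$, counted with multiplicity, whose images are not in $\cv(Q)$. Call $Q$ a \emph{Klein function} if $Q\circ S$ is a Galois covering for some rational function $S$. Up to M\"obius transformations, the Klein functions are $z^d$, $z^d+z^{-d}$, the Chebyshev polynomials $T_d$, and finitely many others. Our main result is the following.

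\begin{theorem}\label{t1}
Suppose that \eqref{eq} has a reduced solution and that one of the following conditions holds:

{\rm a)} $\deg P\le\deg Q$;

{\rm b)} $Q$ is not a Klein function, and $P$ is indecomposable or $h_{P,Q}$ is irreducible.

\noindent Then $P$ has at most five critical values, and $e(P,Q)\le\min\{2,\,2n/m\}$.
\end{theorem}

Both bounds are attained in arbitrarily large degrees. If $\cv(P)\cap\cv(Q)=\emptyset$ and $n\le m$, then every solution is reduced and the second bound reads $2n-2\le2n/m$. This is exactly the condition $(n-1)(m-1)<2$ of \cite{P1}.

For indecomposable $P$ with many critical values we deduce a criterion in which $Q$ is arbitrary. Denote by $p_x$ and $q_y$ the multiplicities of $P$ at $x$ and of $Q$ at $y$.

\begin{theorem}\label{t2}
Let $P$ be indecomposable with at least six critical values. Then \eqref{eq} has a solution if and only if either $Q=P\circ R$ for a rational function $R$, or $Q$ is a Klein function of degree $m<n$ and
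\begin{equation}\label{num}\sum_{P(x)=Q(y)}\bigl(q_y-\gcd(p_x,q_y)\bigr)\le2m.\end{equation}
In the first case all solutions have the form \eqref{triv}.
\end{theorem}

The main difficulty is the reducible case, for which we prove the following.

\begin{theorem}\label{t3}
Let $f,g$ be a reduced solution of \eqref{eq}, and let $h_{P,Q}$ be reducible. Then $P=A\circ P_1$ and $Q=B\circ Q_1$, where $\deg A,\deg B\ge2$ and the sets $\cv(A)$, $\cv(B)$ coincide and contain at most five points. Moreover, either $P_1$ has at most five critical values, or $\C(P_1(f),g)=\C(w)$ and $P_1(f)=K(w)$ for a Klein function $K$.
\end{theorem}

Finally, for $P=Q$ we find the exact threshold.

\begin{theorem}\label{t4}
If $P(f)=P(g)$ has a solution with $f\not\equiv g$, then $P=U\circ\tilde P$, where $\tilde P(f)=\tilde P(g)$ and $\tilde P$ has at most four critical values. In particular, there are no such solutions if $P$ is indecomposable and has at least five critical values.
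\end{theorem}

In the second section we attach to a component of $h_{P,Q}$ an edge-transitive graph, and bound the ramification of the component from below by isoperimetric inequalities for this graph. In the third section we apply these bounds to components of genus $\le1$. The fourth section contains the proofs of the theorems above and the examples. The classification of finite simple groups is not used.

\section{Components of $h_{P,Q}$ and edge-transitive graphs}

\subsection{The graph of a component}

Let $C$ be the desingularization of a component of $h_{P,Q}$, and let $X,Y$ be the coordinate functions on $C$. Set
$$h=P\circ X=Q\circ Y,\qquad l=\deg X,\qquad k=\deg Y,$$
so that $nl=mk$. We call $C$ reduced if $\C(X)\cap\C(Y)=\C(h)$.

Fix $z_0\notin\cv(P)\cup\cv(Q)$. Let $\Gamma$ be the bipartite graph with parts $L=P^{-1}\{z_0\}$ and $M=Q^{-1}\{z_0\}$ in which $x$ and $y$ are adjacent if $(x,y)$ lies on the component. Its edge set is one of the transitivity sets of \cite[Section 2]{P1}. Vertices of $L$ have degree $l$, and vertices of $M$ have degree $k$. We write $N(v)$ for the set of neighbours of $v$, and call distinct vertices \emph{twins} if they have the same neighbours.

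The monodromy group $G$ of $h$ acts on $\Gamma$, preserves $L$ and $M$, and is transitive on edges. The connected components of $\Gamma$ form the imprimitivity system corresponding to the field $\C(X)\cap\C(Y)$. Thus $C$ is reduced if and only if $\Gamma$ is connected. The curve $h_{P,Q}$ is irreducible if and only if $\Gamma$ is complete bipartite.

For a permutation $\sigma$, let $\ind\sigma$ be the number of points minus the number of cycles. Let $\sigma_z\in G$ be a branch cycle at $z$, and let $\alpha_z,\beta_z$ be its restrictions to $L,M$. Let $F_z$ be the set of fixed points of $\alpha_z$, and put
$$a_z=\ind\alpha_z,\qquad b_z=\ind\beta_z,\qquad\varphi_z=|F_z|.$$
Since $\sum a_z=2n-2$ and $\varphi_z\ge n-2a_z$, any $r$ critical values of $P$ satisfy
\begin{equation}\label{fix}\sum\varphi_z\ge(r-4)n+4,\qquad\varphi_z\le n-2.\end{equation}

By the ramification of a map on a set we mean the sum over this set of the multiplicities minus one. Let $\xi_z$ and $\eta_z$ be the ramifications of $X$ and $Y$ on $h^{-1}\{z\}$. Then
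\begin{equation}\label{rh}\sum_z\xi_z=2l+2g(C)-2,\qquad\sum_z\eta_z=2k+2g(C)-2.\end{equation}
A cycle of $\alpha_z$ of length $p$ through a vertex $x$ corresponds to a point of $P^{-1}\{z\}$, and the local monodromy of $X$ at this point is $\sigma_z^p$ acting on $N(x)$. Hence
\begin{equation}\label{loc}\xi_z=\sum_{\text{cycles of }\alpha_z}\ind\bigl(\sigma_z^{p}|_{N(x)}\bigr),\end{equation}
and similarly for $\eta_z$. If $z\notin\cv(Q)$, then every cycle of $\alpha_z$ lies in exactly $l$ of the sets $N(y)$, so $\eta_z=la_z$. Therefore
\begin{equation}\label{extra}e(P,Q)\le2k/l=2n/m\qquad\text{if }g(C)\le1.\end{equation}

For $S\subset L$ and $y\in M$ put $j_y=|N(y)\cap S|$, and define
$$\Phi(S)=\sum_{y\in M}\min\{j_y,k-j_y\},\qquad\Psi(S)=\sum_{y:\ j_y<k}j_y.$$
Take $S=F_z$. A permutation moving $j$ points has index at least $j/2$, so \eqref{loc} gives
\begin{equation}\label{two}2\xi_z\ge\sum_{y\text{ moved}}j_y,\qquad2\eta_z\ge\sum_{y\text{ fixed}}(k-j_y).\end{equation}
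A fixed vertex $y$ with $j_y<k$ has $j_y\le k-2$ and contributes at least $1$ to $\eta_z$. Thus for $k\ge2$
\begin{equation}\label{cost}\Phi(F_z)\le2\xi_z+2\eta_z,\qquad\Psi(F_z)\le2\xi_z+(k-2)\eta_z.\end{equation}
If $g(C)\le1$ and $2\le k\le l$, then by \eqref{rh}
\begin{equation}\label{budget}\sum_z\bigl(2\xi_z+(k-2)\eta_z\bigr)\le4l+2k(k-2)\le2kl.\end{equation}

Call a critical value $z$ \emph{uniform} if all cycles of $\alpha_z$ and $\beta_z$ have one and the same length. If $\Gamma$ is connected and $\xi_z=\eta_z=0$, then $z$ is uniform by \eqref{loc}. The next lemma is a standard lifting argument (compare the translation method in \cite{NZ}).

\begin{lemma}\label{uni}
If there are three uniform critical values, then $C$ is not reduced. If in addition $P=Q$, then $W\circ X=W\circ Y$ for a non-constant rational function $W$ of degree less than $n$.
\end{lemma}

\begin{proof}
The three cycle lengths $\nu_i\ge2$ satisfy $\sum(1-1/\nu_i)<2$. So there is a Galois rational function $K$, with a non-cyclic group, branched at the three values with indices $\nu_i$. The branches of $K^{-1}\circ P$ and $K^{-1}\circ Q$ have no branch points. Hence $P=K\circ P_1$ and $Q=K\circ Q_1$ with rational $P_1,Q_1$, and $P_1\circ X=\mu\circ Q_1\circ Y$ for a deck transformation $\mu$ of $K$. This proves the first claim. If $P=Q$, take $Q_1=P_1$ and let $W$ be $P_1$ followed by the quotient map for the group $\langle\mu\rangle$.
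\end{proof}

\subsection{Isoperimetric inequalities}

The arguments of this subsection belong to the method of atoms of Mader and Watkins \cite{Ma,Wa}. The first inequality of Lemma \ref{psi} and its proof go back to Hamidoune and Olson \cite{Ha,Ol}; see \cite{DV} for a bipartite formulation. Recall that a \emph{block} is a non-empty set whose $G$-translates are pairwise equal or disjoint. A function $\theta$ on subsets is \emph{submodular} if $\theta(S\cap S')+\theta(S\cup S')\le\theta(S)+\theta(S')$.

\begin{lemma}\label{atom}
Let $\theta$ be a $G$-invariant submodular function on subsets of $L$ with $\theta(S)=\theta(L\setminus S)$, and let $1\le j\le n/2$. Then the minimum of $\theta$ over $j\le|S|\le n-j$ is attained on a block or on a set with at most $2j-2$ elements.
\end{lemma}

\begin{proof}
Let $T$ be a smallest minimizer, so that $|T|\le n/2$. Suppose that a translate $T'\ne T$ meets $T$. If $|T\cap T'|\ge j$, then $|T\cup T'|\le n-j$, and submodularity makes $T\cap T'$ a smaller minimizer. If $|T\setminus T'|\ge j$, then submodularity for $T$ and $L\setminus T'$ gives $\theta(T\setminus T')+\theta(T'\setminus T)\le2\theta(T)$, and $T\setminus T'$ is a smaller minimizer. Hence $|T|\le2j-2$.
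\end{proof}

In the rest of this subsection $\Gamma$ is connected. Let $T\ne L$ be a block. By edge-transitivity, all non-empty intersections of the sets $N(y)$ with translates of $T$ have the same size $\kappa$. Thus $\kappa$ divides $k$, and $\kappa\le k/2$ by connectedness.

\begin{lemma}\label{phi}
If $k\ge7$, $1\le j\le3$ and $j\le|S|\le n-j$, then $\Phi(S)\ge jl$.
\end{lemma}

\begin{proof}
The function $\Phi$ is submodular because $\min\{t,k-t\}$ is concave. By Lemma \ref{atom} we may assume that $S$ is a block or $|S|\le4$. If $S$ is a block or $|S|\le3$, then all $j_y\le k/2$ and $\Phi(S)=l|S|$. If $|S|=4$, then $\min\{j_y,k-j_y\}\ge3j_y/4$, so $\Phi(S)\ge3l$.
\end{proof}

\begin{lemma}\label{psi}
Let $S\ne L$. If $S$ contains no set $N(y)$, then $\Psi(S)=l|S|$. Otherwise $\Psi(S)\ge kl/2$, and if in addition $\Gamma$ has no twins and $3\le k\le l$, then
$$\Psi(S)\ge\min\{2kl/3,\ kl/2+k\}.$$
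\end{lemma}

\begin{proof}
The first claim is clear. For $T\subset L$ and $U\subset M$ set $\delta(T,U)=nl-l|T|-k|U|$. Call $(T,U)$ a cross if $T,U$ are non-empty and no edge joins them. If $S$ contains some $N(y)$, then $\Psi(S)$ is the value of $\delta$ on the cross $(L\setminus S,\{y:N(y)\subset S\})$.

Choose a cross with the least value $\delta$, and subject to this with the least $\min\{l|T|,k|U|\}$. Suppose that $l|T|\le k|U|$. We claim that $T$ is a block. Otherwise there is a translate $(T',U')$ with $\emptyset\ne T\cap T'\ne T$. Then $(T\cap T',U\cup U')$ is a cross, and its value exceeds $\delta$ by our choice. Since
$$\delta(T\cap T',U\cup U')+\delta(T\cup T',U\cap U')=2\delta,$$
the second term is less than $\delta$. This forces $U\cap U'=\emptyset$. But then the second term exceeds $nl-2l|T|\ge\delta$, a contradiction.

Exactly $l|T|/\kappa$ vertices are adjacent to $T$, and none of them is in $U$. Hence $\delta\ge l|T|(k/\kappa-1)$, where $|T|\ge\kappa$. If $\kappa\le k/3$, this gives $\delta\ge2kl/3$. If $\kappa=k/2$, it gives $\delta\ge l|T|\ge kl/2$. Moreover, $|T|=\kappa\ge2$ would mean that $T$ consists of twins. So for $\kappa=k/2$ and $k\ge3$ the absence of twins gives $\delta\ge kl/2+l$. If $l|T|>k|U|$, the same argument applies with $L$ and $M$ interchanged.
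\end{proof}

\section{Components of genus zero or one}

Throughout this section $g(C)\le1$.

\subsection{Components of $h_P$}

We use the theorem of Watkins \cite{Wa}: a connected edge-transitive graph of degree $d$ cannot be disconnected by removing fewer than $d$ vertices.

\begin{proposition}\label{four}
Let $X\ne Y$, and let $P$ be a rational function of least positive degree with $P\circ X=P\circ Y$. Then $|\cv(P)|\le4$.
\end{proposition}

\begin{proof}
Here $L=M$ and $k=l=:d$. Regard the edges of $\Gamma$ as the arcs of a directed graph $\Delta$ on $L$. It has no loops, and $G$ is transitive on its arcs. It is connected, since its components define a right factor $W$ of $P$ with $W\circ X=W\circ Y$. Either every arc has an opposite one, in which case we regard $\Delta$ as undirected, or none has.

The number $\partial S$ of arcs leaving $S$ satisfies the conditions of Lemma \ref{atom}. A block $T\ne L$ contains no arcs, so $\partial T=d|T|$. Hence $\partial S\ge d$ for $\emptyset\ne S\ne L$, and
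\begin{equation}\label{l2}\partial S\ge2d-2\qquad\text{for }2\le|S|\le n-2,\end{equation}
with strict inequality unless $\Delta$ is undirected. Let $\nu_z$ be the least cycle length of $\alpha_z$, and let $S_z$ be the union of the cycles of this length. By \eqref{loc},
\begin{equation}\label{nu}2\nu_z\xi_z\ge\partial S_z.\end{equation}
In particular, a critical value with $\xi_z=0$ is uniform.

Suppose that $P$ has at least five critical values. Number five of them so that $\varphi_1\ge\dots\ge\varphi_5$. By \eqref{fix} we have $\varphi_2\ge2$, so $\xi_1,\xi_2\ge d-1$ by \eqref{l2} and \eqref{nu}. By Lemma \ref{uni}, $\rho=\xi_3+\xi_4+\xi_5$ is positive. Since $\sum\xi_i\le2d$, one of $\xi_1,\xi_2$ equals $d-1$, the graph $\Delta$ is undirected, and either $\rho=1$, or $\rho=2$ and $\xi_1=\xi_2=d-1$.

At most $\xi_i$ vertices of $F_i$ have a neighbour outside $F_i$, and they separate the rest of $F_i$ from $L\setminus F_i$. By the Watkins theorem,
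$$\xi_i\le d-1\quad\text{implies}\quad\varphi_i\le\xi_i.$$
Hence $d\ge3$. If $\rho=2$, this implication applies to all five values, and \eqref{fix} gives
\begin{equation}\label{small}n+4\le2d,\end{equation}
so that $d\ge5$ because $n>d$. In both cases $2\rho<d$, and \eqref{nu} shows that $\varphi_3=\varphi_4=\varphi_5=0$. Now \eqref{fix} yields $\varphi_1,\varphi_2\ge6$. For $i\le2$ with $\xi_i=d-1$ we have
$$6\le\varphi_i\le d-1,\qquad2(d-1)\le\varphi_i(d+1-\varphi_i)\le\partial F_i\le2(d-1).$$
Thus $d\ge7$ and $F_i$ is a clique. In particular, $\Delta$ is not bipartite.

If $i\ge3$ and $z_i$ is not uniform, then \eqref{l2} and \eqref{nu} give
\begin{equation}\label{last}\nu_i\ge(d-1)/\rho\ge3.\end{equation}
So every $z_i$ with $\nu_i=2$ is uniform. There is at most one such value. Indeed, moving two of them to $0$ and $\infty$ we would get $P=P_1^2$ and, by minimality, $P_1\circ X=-P_1\circ Y$, which makes $\Delta$ bipartite. Since $\sum_{i\ge3}n(1-1/\nu_i)\le2n-4$, the numbers $\nu_3,\nu_4,\nu_5$ are $2,3,\nu$ in some order, with $3\le\nu\le5$, and $n\ge24$. One of these three values is not uniform, so $d-1\le5\rho$ by \eqref{last}. For $\rho=1$ this contradicts $d\ge7$, and for $\rho=2$ it contradicts \eqref{small}.
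\end{proof}

\begin{corollary}\label{k2}
If $C$ is a reduced component of $h_{P,Q}$ and $k=2$, then $|\cv(P)|\le4$.
\end{corollary}

\begin{proof}
Let $\iota$ be the deck involution of $Y$. The functions $X$ and $X\circ\iota$ are distinct and parametrize a component of $h_P$ of genus $\le1$. If $W\circ X=W\circ X\circ\iota$, then $W\circ X\in\C(X)\cap\C(Y)$, so $W\in\C(P)$. Thus Proposition \ref{four} applies.
\end{proof}

\subsection{Components of reducible curves $h_{P,Q}$}

In this subsection $C$ is reduced and $h_{P,Q}$ is reducible. Since $\Gamma$ is connected and not complete, $k,l\ge2$.

\begin{proposition}\label{core}
If $\Gamma$ has no twins, then $\cv(P)=\cv(Q)$. This set has at most five points, and at most four if $\min\{k,l\}=2$.
\end{proposition}

\begin{proof}
An automorphism which fixes one part of $\Gamma$ pointwise also fixes the other. Hence $\cv(P)=\cv(Q)$. By symmetry and Corollary \ref{k2} we may assume that $3\le k\le l$. Set
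\begin{align*}
w_z&=2\xi_z+(k-2)\eta_z,&W&=4l+2k(k-2)&&\text{if }k\le6,\\
w_z&=2\xi_z+2\eta_z,&W&=4(k+l)&&\text{if }k\ge7.
\end{align*}
In both cases $\sum w_z\le W\le\min\{2kl,12l\}$. We claim that for $z\in\cv(P)$
\begin{equation}\label{third}w_z\ge\min\{l\varphi_z,\ W/3\}.\end{equation}
For $k\le6$ this follows from \eqref{cost} and Lemma \ref{psi}, because
$$3(kl/2+k)-W=(3k/2-4)(l-k)+k(6-k)/2\ge0.$$
For $k\ge7$ and $\varphi_z\le n-3$ it follows from \eqref{cost} and Lemma \ref{phi}, because $W\le8l$. Finally, let $k\ge7$ and $\varphi_z=n-2$, so that $\Phi(F_z)=2l$. The two moved vertices of $L$ are not twins, so at least two vertices $y$ have $j_y=k-1$. Such a vertex is moved. It contributes $k-1$ to \eqref{two} and only $1$ to $\Phi(F_z)$. Thus $w_z\ge2l+2(k-2)\ge W/3$, and \eqref{third} is proved.

Suppose that $|\cv(P)|\ge6$, and let $u$ be the number of critical values with $w_z\ge W/3$. If $u\ge3$, then at least three critical values have $w_z=0$, contrary to Lemma \ref{uni}. If $u\le2$, then \eqref{fix} and \eqref{third} give
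$$W\ge uW/3+l\bigl(2n+4-u(n-2)\bigr).$$
The right side is linear in $u$. It exceeds $W$ for $u=0$ since $W\le2kl\le2nl$, and for $u=2$ since $W\le12l$. This is a contradiction.
\end{proof}

We now allow twins. The following reduction is a version, for a single component, of Fried's decomposition \cite[Proposition 2]{Fr}. The classes of twins are blocks, so they define decompositions
\begin{equation}\label{dec}P=A\circ P_1,\qquad Q=B\circ Q_1,\qquad s=\deg P_1,\quad t=\deg Q_1.\end{equation}
The functions $X_0=P_1\circ X$ and $Y_0=Q_1\circ Y$ parametrize a component $C_0$ of $h_{A,B}$ of genus $\le1$. Its graph is obtained from $\Gamma$ by identifying twins. It is connected, is not complete, has no twins, and has degrees $k_0=k/s\ge2$ and $l_0=l/t\ge2$. So Proposition \ref{core} applies to $A,B$.

Let $C'$ and $C''$ be the surfaces with function fields $\C(X,Y_0)$ and $\C(X_0,Y)$. The maps $C\to C''$ and $C'\to C_0$ have degree $s$, while $C\to C'$ and $C''\to C_0$ have degree $t$. Note that a map of degree $D$ between surfaces of genus $\le1$ has total ramification at most $2D$. The total is $2D-2$ if the source has genus zero, and is zero if the target has genus one.

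\begin{proposition}\label{twins}
If $n\le m$, then $|\cv(P)|\le5$.
\end{proposition}

\begin{proof}
Here $k\le l$. Put $Z=\cv(P)\setminus\cv(A)$. By Proposition \ref{core} it suffices to show that $|Z|\le1$, and that $Z=\emptyset$ if $k_0,l_0\ge3$.

For $z\in Z$ the permutation $\sigma_z$ preserves every class of twins. Hence the ramifications over $z$ of the maps
$$C'\to C_0,\qquad C''\to C_0,\qquad C\to C',\qquad C\to C''$$
are $l_0a_z$, $k_0b_z$, $\xi_z$, $\eta_z$ respectively. Each class in $L$ has at least $l-2b_z$ fixed neighbours, and each class in $M$ has at least $k-2a_z$. Since $a_z\ge1$, we obtain
\begin{equation}\label{tw}\eta_z\ge l-2b_z,\qquad\xi_z\ge b_z(k-2a_z).\end{equation}
Thus $l|Z|\le\sum_Z\eta_z+\sum_Zk_0b_z$. If $g(C'')=1$, the right side is at most $2t\le l$. If $g(C'')=0$, it is at most $2s+2t-2<2l$. Hence $|Z|\le1$.

Suppose that $z\in Z$ and $k_0,l_0\ge3$. From $\eta_z\le2s\le2l/3$ and \eqref{tw} we get $2b_z\ge l/3\ge t$. From $l_0a_z\le2s$ we get $k-2a_z\ge5s/3$. So $\xi_z\ge5st/6>0$, which forces $g(C')=0$. Then $3\le l_0a_z\le2s-2$, so $s\ge3$ and $\xi_z>2t$. This is impossible for a map of degree $t$.
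\end{proof}

\subsection{Irreducible curves $h_{P,Q}$}

In this subsection $h_{P,Q}$ is irreducible, so $k=n$ and $l=m$. This case can also be approached by listing ramification types, as in \cite{KLW,W}. We argue directly.

\begin{proposition}\label{irr}
If $n\le m$, then $|\cv(P)|\le5$.
\end{proposition}

\begin{proof}
We may assume that $n\ge2$. For $z\in\cv(P)$ we have $\Psi(F_z)=l\varphi_z$. So \eqref{cost} and \eqref{budget} give $\sum_{z\in\cv(P)}\varphi_z\le2n$, and we conclude by \eqref{fix}.
\end{proof}

From now on $Q$ is not a Klein function. In particular, $|\cv(Q)|\ge3$. For a tuple $\nu=(\nu_z)_{z\in\cv(Q)}$ of positive integers set
$$\chi(\nu)=2-\sum_z\Bigl(1-\frac1{\nu_z}\Bigr),\qquad I(\nu)=\sum_z\frac{\ind\beta_z^{\nu_z}}{\nu_z},\qquad J(\nu)=m\chi(\nu)-I(\nu).$$
Since $\ind\beta_z^p=m-\sum_{Q(y)=z}\gcd(p,q_y)$, the Riemann--Hurwitz formula for $Q$ gives
\begin{equation}\label{J}J(\nu)=2-\sum_{z\in\cv(Q)}\ \sum_{Q(y)=z}\Bigl(1-\frac{\gcd(\nu_z,q_y)}{\nu_z}\Bigr)\le2.\end{equation}

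\begin{lemma}\label{IJ}
We have $J(\nu)\le I(\nu)$, unless $|\cv(Q)|=3$ and $\nu_z=b_z=1$ for some $z$.
\end{lemma}

\begin{proof}
This is clear if $\chi(\nu)\le0$. Let $\chi(\nu)>0$, so that at most three $\nu_z$ exceed $1$. If at most two do, then $I(\nu)\ge\sum_{\nu_z=1}b_z\ge2$ outside the exceptional case, and \eqref{J} applies.

If exactly three do, let $K$ be a Galois rational function with indices $\nu_z$. Its degree is $2/\chi(\nu)$. Its deck group permutes the components of $K(x)=Q(y)$ transitively, so they have the same degree $D$ over the $x$-sphere. Since $Q$ is not a Klein function, $D\ge2$. Their total ramification over the $x$-sphere is therefore
$$I(\nu)\deg K\ge\frac mD(2D-2)\ge m.$$
Hence $2I(\nu)\ge m\chi(\nu)$, as required.
\end{proof}

\begin{proposition}\label{klein}
If $Q$ is not a Klein function, then $e(P,Q)\le2$ and $|\cv(P)|\le5$.
\end{proposition}

\begin{proof}
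Write $e=e(P,Q)$. Independently for each $z\in\cv(Q)$, choose a point $x\in P^{-1}\{z\}$ with probability $p_x/n$ and set $\nu_z=p_x$. We say that the resulting tuples \emph{occur}. By the Riemann--Hurwitz formula for $P$ and for $X$, the mean values are
$$\mathbb E\chi=(2+e)/n,\qquad\mathbb EI=(2m+2g(C)-2)/n>0.$$
Consequently
\begin{equation}\label{mean}\mathbb EJ\ge em/n\ge(e/2)\,\mathbb EI.\end{equation}

\emph{Step 1: $e\le2$.} This follows from \eqref{mean} and Lemma \ref{IJ}, unless $Q$ has three critical values and one of them, $z_3$, has $b_{z_3}=1$. In that case we may assume that $Q=y^a(y-1)^b$ with $a\le b$, and we put $z_1=\infty$, $z_2=0$. The pairs $(a,b)=(1,2),(2,2)$ give $T_3$ and $T_4$. So $m\ge4$, the value $z_3$ is uniquely determined, and $m\ge6$ if $a=b$.

Let $a<b$. For $\nu=(p,q,1)$ we have $I\ge1$ and
$$J=\frac{\gcd(p,m)}p+\frac{\gcd(q,a)}q+\frac{\gcd(q,b)}q-1.$$
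If all three fractions equal $1$, then $J=2\le m/p+m/q-2=I$. Otherwise $J\le3/2$. Hence $J\le3I/2$. Equality requires $I=1$, that is, $m\mid p$ and $a,b\mid q$, and then $J=3/2$ forces $p=m$ and $q=b=2a$. All tuples with $\nu_3\ne1$ satisfy $J\le I$. If $e\ge3$, then \eqref{mean} forces $J=3I/2$ for every occurring tuple. Some occurring tuple has $I>0$, and therefore has $\nu_3=1$. By independence, all poles of $P$ have multiplicity $3a$ and all zeros have multiplicity $2a$. Thus $P$ and $Q$ are $a$-th powers with $a=m/3>1$, contrary to irreducibility.

Let $a=b$. Then $X$ factors through the connected covering $w^a=P(x)$ of the $x$-sphere, whence $\xi_1+\xi_2\ge2(2a-2)$ and $\xi_3\le4$. Put $t_i=|P^{-1}\{z_i\}|$. Summing the inequalities
$$\ind\beta_1^p\ge m-p,\qquad\ind\beta_2^p\ge m-2p,\qquad\ind\beta_3^p\ge2-p$$
over the fibres of $P$ and using $m\ge6$, we obtain
$$e=t_1+t_2+t_3-n-2\le\frac{3n+\xi_1+\xi_2}m+\frac{n+\xi_3}2-n-2\le2.$$

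Suppose now that $|\cv(P)|\ge6$. By Proposition \ref{irr}, $n>m$ and $|\cv(Q)|\le5$. So either there are exactly four common critical values and $e=2$, or there are five and $e\ge1$.

\emph{Step 2: four common values.} By \eqref{mean} and Lemma \ref{IJ}, every occurring tuple satisfies $m\chi=2I$. If $\nu_z\ge2$ at the four common values, then $\chi\le0$, so $\chi=I=0$. It follows that $|\cv(Q)|=4$ and that $\alpha_z,\beta_z$ are involutions for $z\in\cv(Q)$. By the Riemann--Hurwitz formula these $\alpha_z$ have eight fixed points in total, and these $\beta_z$ have four.

If $\alpha_z$ has a fixed point, the tuple with $\nu_z=1$ and the other entries $2$ gives $b_z=m/4$. Thus $m$ is even, so at least two of the $\beta_z$ have no fixed points. For these $b_z=m/2$, so the corresponding $\alpha_z$ have no fixed points either. After moving two such values to $0$ and $\infty$, both $P$ and $Q$ become squares, contrary to irreducibility.

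\emph{Step 3: five common values.} Let $\psi_z$ be the number of fixed points of $\beta_z$. We have $\xi_z\ge\varphi_zb_z$ and $\eta_z\ge\psi_za_z$, and the values outside $\cv(Q)$ contribute $em\ge m$ to $\sum\eta_z$. Summing over the common values, for which $\sum a_z\le2n-3$, we get
$$\sum\varphi_z\ge n+6,\quad\sum\psi_z\ge m+4,\quad\sum\varphi_zb_z\le2m,\quad\sum\psi_za_z\le2n-m.$$
Hence $\sum\varphi_z(b_z-1)\le2m-n-6$. So $n\le2m-6$, and $b_z\ge2$ implies $a_z\ge(n-\varphi_z)/2\ge n-m+3$. If at most one value has $b_z=1$, then
$$\sum\psi_za_z\ge(m-2)+6(n-m+3)>2n-m,$$
which is impossible. Since $2n-m<3(m-2)$, exactly two values have $b_z=1$, and both have $a_z=1$. They give
$$2(n-2)\le2m,\qquad2(m-2)\le2n-m.$$
Together with $n\le2m-6$ this forces $m=8$ and $n=10$, and both inequalities become equalities. So the other three common values have $\xi_z=\eta_z=0$, contrary to Lemma \ref{uni}.
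\end{proof}

\section{Equations $P\circ f=Q\circ g$ and $P\circ f=cP\circ g$}

By the Picard theorem, for a solution of \eqref{eq} the field $\C(f,g)$ is the function field of a component $C$ of genus $\le1$, with $f,g$ corresponding to $X,Y$. The solution is reduced exactly when $C$ is. Conversely, every component of genus $\le1$ yields a solution in rational or elliptic functions.

\subsection{Equation $P\circ f=Q\circ g$}

\begin{proof}[Proof of Theorem \ref{t3}]
The first assertion is Proposition \ref{core} applied to the decomposition \eqref{dec}. For the second, regard $X_0$ as a function of degree $l$ on $C''$. Since $C\to C''$ has degree $\deg P_1$, the surface $C$ is the whole fibre product of $P_1$ and $X_0$.

If $g(C'')=0$, then $\C(P_1(f),g)=\C(w)$ and $P_1(f)=K(w)$ for a rational function $K$ with $h_{P_1,K}$ irreducible. Proposition \ref{klein} then gives the required alternative. If $g(C'')=1$, then $C\to C''$ is unramified. So every point of $C''$ over a critical value of $P_1$ is a critical point of $X_0$. Each such fibre takes at least $l/2$ of the total ramification $2l$ of $X_0$, whence $|\cv(P_1)|\le4$.
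\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The inequality $e(P,Q)\le2n/m$ is \eqref{extra}. Case a) now follows from Propositions \ref{twins} and \ref{irr}. In case b), if $h_{P,Q}$ is irreducible we apply Proposition \ref{klein}. Otherwise $P$ is indecomposable, so $\deg P_1=1$ in Theorem \ref{t3}. Then $\cv(P)=\cv(B)\subset\cv(Q)$, and $\cv(P)$ has at most five points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The left side of \eqref{num} is the total ramification of all components of $h_{P,Q}$ over the $x$-sphere. So \eqref{num} says that the sum of their Euler characteristics is non-negative. It therefore implies that a solution exists, as does $Q=P\circ R$.

Conversely, since $P$ is indecomposable, every solution either has the form \eqref{triv} or is reduced. If it is reduced, then $Q$ is a Klein function with $m<n$ by Theorem \ref{t1}, and $h_{P,Q}$ is irreducible by Theorem \ref{t3}. Hence \eqref{num} holds. If $Q=P\circ R$, then $m\ge n$, so there are no reduced solutions.
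\end{proof}

Let us show that Theorem \ref{t1} is sharp. For odd $d\ge3$ consider the following permutations of $\mathbb Z/d\times\{1,2\}$:
$$\alpha(i,j)=(-i,j),\qquad\beta(i,j)=(1-i,j),$$
and the transposition $\tau$ of $(0,1)$ and $(1,2)$. The conjugates of $\tau$ under $\langle\alpha,\beta\rangle$ interchange $(i,1)$ and $(i\pm1,2)$, so they generate $S_{2d}$. The permutations $\alpha,\beta,(\alpha\beta)^{-1},\tau,\tau$ have product $1$ and total index $4d-2$. By the Riemann existence theorem they are the branch cycles of an indecomposable rational function $P$ of degree $2d$, branched at $2,-2,\infty$ and two further points. For $Q=y^d+y^{-d}$ the left side of \eqref{num} equals $4d=2m$, so \eqref{eq} has a solution. It is reduced, since $Q$ has only three critical values and so is not of the form $P\circ R$. Here $n=m$, $|\cv(P)|=5$ and $e(P,Q)=2$.

Klein functions must be excluded in case b). This is shown by the classical solutions $P=xR(x)^d$, $Q=y^d$, $f=z^d$, $g=zR(z^d)$, where $R$ is arbitrary.

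Theorems \ref{t1} and \ref{t3} together show that a reduced solution for which $P$ has more than ten critical values always comes from an equation $P_1(f)=K(w)$, where $P_1$ is a right factor of $P$, $K$ is a Klein function and $g\in\C(w)$. We do not claim that ten is optimal here, and we do not know whether $|\cv(A)|=5$ can occur in Proposition \ref{core}. Nor do our results list the pairs with few critical values for which \eqref{eq} is solvable; that problem remains open.

\subsection{Equation $P\circ f=cP\circ g$}

\begin{proof}[Proof of Theorem \ref{t4}]
The rational functions $W$ with $W(f)=W(g)$ form a field containing $P$. By the L\"uroth theorem it is generated by an element $\tilde P$ of least positive degree. Proposition \ref{four} applies to $\tilde P$.
\end{proof}

The number four is attained in every odd prime degree $p$. Indeed, for lattices $\Lambda\subset\Lambda'$ of index $p$ we have $\wp_{\Lambda'}=P\circ\wp_\Lambda$, where $P$ has degree $p$ and four critical values. For $\omega\in\Lambda'\setminus\Lambda$ the functions $f=\wp_\Lambda(z)$ and $g=\wp_\Lambda(z+\omega)$ are distinct and satisfy $P(f)=P(g)$.

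A function with only simple critical values is indecomposable \cite{P1} and has $2n-2$ critical values. So Theorem \ref{t4} contains the result of \cite{P1} on $P(f)=P(g)$ quoted in the introduction. Similarly, the genericity assumption in \cite[Theorem 1.4]{P1} can be replaced by an explicit condition.

\begin{corollary}
Let $P$ be indecomposable with at least six critical values. Then every solution of $P(f)=cP(g)$, $c\in\C$, has the form $f=\mu(g)$, where $\mu$ is a M\"obius transformation with $P\circ\mu=cP$. If $\cv(P)$ is not invariant under multiplication by any $c\ne0,1$, then $c=1$ and $f\equiv g$.
\end{corollary}

\begin{proof}
Clearly $c\ne0$. Apply Theorem \ref{t2} to $Q=cP$. The equality $P\circ\mu=cP$ implies $c\,\cv(P)=\cv(P)$, and for $c=1$ we apply Theorem \ref{t4}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} T. T. H. An, N. T. N. Diep, \emph{Genus one factors of curves defined by separated variable polynomials}, arXiv:1409.2216.

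\bibitem{BKN} A. Behajaina, J. K\"onig, D. Neftin, \emph{The Davenport--Lewis--Schinzel problem on the reducibility of $f(X)-g(Y)$}, arXiv:2603.27728.

\bibitem{DV} M. DeVos, \emph{The structure of critical product sets}, preprint, 2013.

\bibitem{Fr} M. Fried, \emph{The field of definition of function fields and a problem in the reducibility of polynomials in two variables}, Illinois J. Math. 17 (1973), 128--146.

\bibitem{GS} R. Guralnick, J. Shareshian, \emph{Symmetric and alternating groups as monodromy groups of Riemann surfaces I}, Mem. Amer. Math. Soc. 189 (2007).

\bibitem{Ha} Y. O. Hamidoune, \emph{On the connectivity of Cayley digraphs}, European J. Combin. 5 (1984), 309--312.

\bibitem{KLW} K. Kallal, M. Lipman, F. Wang, \emph{Equal compositions of rational functions}, MIT PRIMES report, 2015.

\bibitem{Ma} W. Mader, \emph{Minimale $n$-fach kantenzusammenh\"angende Graphen}, Math. Ann. 191 (1971), 21--28.

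\bibitem{NZ} D. Neftin, M. Zieve, \emph{Monodromy groups of indecomposable coverings of bounded genus}, arXiv:2403.17167.

\bibitem{Ol} J. E. Olson, \emph{On the sum of two sets in a group}, J. Number Theory 18 (1984), 110--120.

\bibitem{P1} F. Pakovich, \emph{Algebraic curves $P(x)-Q(y)=0$ and functional equations}, arXiv:0804.0736.

\bibitem{P2} F. Pakovich, \emph{On algebraic curves $A(x)-B(y)=0$ of genus zero}, arXiv:1505.01007.

\bibitem{P3} F. Pakovich, \emph{On iterates of rational functions with maximal number of critical values}, arXiv:2107.05963.

\bibitem{P4} F. Pakovich, \emph{Tame rational functions: decompositions of iterates and orbit intersections}, J. Eur. Math. Soc. 25 (2023), 3953--3978.

\bibitem{P5} F. Pakovich, \emph{Lower bounds for genera of fiber products}, arXiv:2201.08231.

\bibitem{P6} F. Pakovich, \emph{On intersections of function fields}, arXiv:2603.29609.

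\bibitem{W} F. Wang, \emph{Functional equations in complex analysis and number theory}, MIT PRIMES report, 2016.

\bibitem{Wa} M. E. Watkins, \emph{Connectivity of transitive graphs}, J. Combin. Theory 8 (1970), 23--29.

\end{thebibliography}

\end{document}
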